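\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\title[Stability for quasilinear parabolic terms]{Stable determination of quasilinear parabolic terms without singular solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
We give a short proof of the stability estimates of Choy and Kian for the conductivity and the heat capacity of a quasilinear parabolic equation with partial boundary data. Both estimates come from one formula, which expresses the linearized flux through scalar ordinary differential equations. The Lipschitz estimate for the conductivity then follows from Rellich's theorem. The H\"older estimate for the heat capacity follows by comparing two such equations, and we obtain it with exponent $1/3$ in place of $1/9$, for variable coefficients and in every dimension $n\geq2$. We also correct the list of \textit{a priori} bounds on which its constant depends.

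\medskip
\noindent
{\bf Keywords:} Inverse problems, Stability estimates, Quasilinear parabolic equations, Eigenfunction expansion, Comparison principle.

\medskip
\noindent
{\bf Mathematics subject classification 2020:} 35R30, 35K59, 35K20.
\end{abstract}

\maketitle

\section{Introduction}

Let $T>0$ and $\alpha\in(0,1)$, and let $\Omega\subset\R^n$, $n\geq2$, be a bounded domain of class $\cC^{2+\alpha}$ with outward unit normal $\nu$. This article concerns the initial boundary value problem
\begin{equation}\label{IBVP}
\begin{cases}
\rho(t,u)\partial_tu-\nabla\cdot(\gamma(t,u)A(x)\nabla u)=0 & \text{in } Q:=\Omega\times(0,T),\\
u=\lambda+g & \text{on } \Sigma:=\partial\Omega\times(0,T),\\
u(\cdot,0)=\lambda & \text{in }\Omega,
\end{cases}
\end{equation}
with a constant initial state $\lambda\in\R$. The matrix $A\in\cC^3(\overline\Omega;\R^{n\times n})$ is known, symmetric and positive definite on $\overline\Omega$. The unknown coefficients satisfy
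\begin{equation}\label{adm}
\gamma,\rho\in\cC^1([0,T];\cC^3(\R)),\qquad \min(\gamma(t,\lambda),\rho(t,\lambda))\geq m(\lambda)\quad\text{on }[0,T]\times\R,
\end{equation}
where $m:\R\to(0,\infty)$ is continuous. Excitations and measurements take place on a nonempty open set $S\subset\partial\Omega$. They are recorded by the partial Dirichlet-to-Neumann (DN) map
\begin{equation}\label{DN}
\mathcal N_{\lambda,\gamma,\rho}:g\mapsto\gamma(t,u)\,A\nabla u\cdot\nu\,|_{S\times(0,T)}.
\end{equation}
In heat conduction $u$ is the temperature, $\gamma$ the conductivity and $\rho$ the volumetric heat capacity. The stability question is how much these two laws can differ when the measured fluxes are close.

The recovery of nonlinear terms by linearizing the DN map goes back to Isakov \cite{Is}. Egger, Pietschmann and Schlottbom \cite{EPS} proved that partial data determine a conductivity $\gamma(t,u)$, by testing the equation against singular harmonic functions multiplied by a cutoff in time. For elliptic equations, Kian \cite{Ki} and Choulli \cite{Cho} obtained Lipschitz stability by means of singular solutions, a tool developed for boundary determination by Alessandrini \cite{Al}. For \eqref{IBVP}, Choy and Kian \cite{CK} established a Lipschitz estimate for $\gamma$ and a H\"older estimate for $\rho$, using a different family of singular solutions for each. Our purpose is to prove their estimates more simply.

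Several of our ingredients have a history. The linearization in Section \ref{sec:forward} is the standard one, as in \cite{CK,Ki}. Products of a function of time and a harmonic function appear in \cite{CK,EPS}. The weakly convergent sequence in Section \ref{sec:gamma} plays the role of the oscillating data of Kohn and Vogelius \cite{KV}. Monotonicity is a classical tool for one-dimensional parabolic inverse problems \cite{CD,Du}, and Zhang \cite{Zh} combined it with an eigenfunction expansion to recover a time-dependent coefficient in a fractional diffusion equation.

Section \ref{sec:main} states the results and compares them with \cite{CK}. Section \ref{sec:forward} treats the forward problem and its linearization. Section \ref{sec:formula} contains the flux formula, from which the two estimates are deduced in Sections \ref{sec:gamma} and \ref{sec:rho}. All functions are real valued, and the value of the constant $C>0$ may vary between occurrences.

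\section{Main results and discussions}\label{sec:main}

We use the spaces and norms of \cite{CK}. With the usual notation for parabolic H\"older spaces, let $J_S$ be the set of $g\in\cC^{2+\alpha,1+\frac\alpha2}(\overline\Sigma)$ with compact support in $S\times(0,T)$. Let $X=H_0^{1/2,1/2}(S\times(0,T))$ consist of the elements of
\[
H^{1/2,1/2}(\Sigma)=L^2(0,T;H^{1/2}(\partial\Omega))\cap H^{1/2}(0,T;L^2(\partial\Omega))
\]
with compact support in $S\times(0,T)$, normed by
\[
\|g\|_X^2=2\|g\|_{H^{1/2,1/2}(\Sigma)}^2+\|t^{-1/2}g\|_{L^2(\Sigma)}^2+\|(T-t)^{-1/2}g\|_{L^2(\Sigma)}^2 .
\]
Its dual is $X'=H^{-1/2,-1/2}(S\times(0,T))$, and the pairing $\langle\cdot,\cdot\rangle$ extends the scalar product of $L^2(S\times(0,T))$. Put $B_1=\{g\in J_S:\|g\|_X\leq1\}$.

By Proposition \ref{prop:lin} below, the map \eqref{DN} is defined for small $g\in J_S$. Given two pairs $(\gamma^j,\rho^j)$ and $R>0$, the distance between their measurements is
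\begin{equation}\label{eta}
\eta_R=\sup_{\lambda\in[-R,R]}\,\sup_{g\in B_1}\,\limsup_{k\to+\infty}\,k\left\|\mathcal N_{\lambda,\gamma^1,\rho^1}\Big(\frac gk\Big)-\mathcal N_{\lambda,\gamma^2,\rho^2}\Big(\frac gk\Big)\right\|_{X'}.
\end{equation}
The first result is \cite[Theorem 2.1]{CK}.

\begin{Thm}\label{thm:gamma}
There is a constant $C=C(\Omega,T,A)>0$ such that, for any pairs $(\gamma^j,\rho^j)$, $j=1,2$, satisfying \eqref{adm} and any $R>0$,
\begin{equation}\label{est1}
\|\gamma^1-\gamma^2\|_{L^\infty((0,T)\times(-R,R))}\leq C\eta_R<\infty .
\end{equation}
\end{Thm}

The second result corresponds to \cite[Theorem 2.2]{CK}.

\begin{Thm}\label{thm:rho}
Let $(\gamma^j,\rho^j)$, $j=1,2$, satisfy \eqref{adm}, let $R>0$, and let $M$ be any number such that
\begin{equation}\label{M}
\rho^1\leq M,\quad\rho^2\leq M,\quad|\partial_t(\rho^1-\rho^2)|\leq M\qquad\text{on }[0,T]\times[-R,R].
\end{equation}
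Then, with $C=C(\Omega,S,T,A,m,R,M)>0$,
\begin{equation}\label{est2}
\|\rho^1-\rho^2\|_{L^\infty((0,T)\times(-R,R))}\leq C\min\big(\eta_R^{1/3},\eta_R^{1/9}\big).
\end{equation}
\end{Thm}

A number $M$ as in \eqref{M} always exists, so Theorem \ref{thm:rho} applies to all admissible coefficients. In \cite{CK} the exponent is $1/9$, and it is assumed that $A=\mathrm{Id}$, that $n\geq3$, and that each function $|\rho^1-\rho^2|(\cdot,\lambda)$ attains its maximum in $(0,T)$. We need none of these three assumptions.

\begin{remark}
In \cite[Theorem 2.2]{CK} the \textit{a priori} bound reads $\partial_t\rho^j(t,\lambda)\leq\kappa(\lambda)$, with $\kappa$ continuous, and the constant is said to depend only on $\Omega,S,\kappa,m,R,T$. We do not claim this dependence, because taken literally it is false. Indeed, let $\gamma^1=\rho^1=K>1$ and $\gamma^2=\rho^2=1$. These constants satisfy the hypotheses of \cite{CK} with $m=\kappa=1$. Both pairs give the same solutions of \eqref{IBVP}, so $\eta_R=(K-1)\eta_*$ with $\eta_*<\infty$ independent of $K$. The inequality $K-1\leq C((K-1)\eta_*)^{1/9}$ fails for large $K$.

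The bounds \eqref{M} are also used in the proof in \cite[Section 6]{CK}: the size of $\rho^j$ enters the remainder estimates, and $|\partial_t(\rho^1-\rho^2)|$ enters through the mean value theorem. If $\kappa$ is understood to bound $\rho^j$ and $|\partial_t\rho^j|$, we can take $M=2\max_{[-R,R]}\kappa$. For $A=\mathrm{Id}$ our constant then depends on exactly the quantities listed in \cite{CK}. No upper bound on $\gamma^j$ or its derivatives is required.
\end{remark}

The idea of the proof is as follows. The linearization of \eqref{IBVP} at $\lambda$ has unknown coefficients that depend only on $t$, so the Dirichlet eigenfunctions of $\nabla\cdot A\nabla$ diagonalize it. For data $\varphi(t)v(x)$ with $\nabla\cdot(A\nabla v)=0$, the flux tested against $v$ splits into two parts. The first is $\gamma\varphi$ times the Dirichlet energy of $v$. The second is a sum over the modes, of size $\|v\|_{L^2(\Omega)}^2$. Letting $v$ tend weakly to zero removes the second part and gives $\gamma$. To find $\rho$ we keep $v$ fixed and let $\varphi$ increase on a short interval where $\rho^1>\rho^2$. Up to an error controlled by \eqref{est1}, all modes then contribute to the difference of the fluxes with the same sign, and it is enough to keep one of them.

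Thus no parametrix, enlarged domain, singular solution or adjoint problem is needed, and the case $n=2$ requires no separate treatment. We use only textbook facts, recalled where they occur, and no result of \cite{CK}.

\section{Forward problem and linearized Dirichlet-to-Neumann map}\label{sec:forward}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$, and we set
\[
Lv=\nabla\cdot(A\nabla v),\qquad a(v,\zeta)=\int_\Omega A\nabla v\cdot\nabla\zeta\,dx .
\]
Fix $(\gamma,\rho)$ satisfying \eqref{adm} and $\lambda\in\R$, and put $\gamma_\lambda=\gamma(\cdot,\lambda)$, $\rho_\lambda=\rho(\cdot,\lambda)$.

Let $\mathcal E(\overline Q)$ and $\mathcal E(\overline\Sigma)$ be the spaces of $\cC^{2+\alpha,1+\frac\alpha2}$ functions that vanish at $t=0$ together with their time derivative. Let $\mathcal F$ be the space of functions in $\cC^{\alpha,\frac\alpha2}(\overline Q)$ that vanish at $t=0$. Linear Schauder theory \cite[Chapter IV, Theorem 5.2]{LSU} says that
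\begin{equation}\label{iso}
w\mapsto(\rho_\lambda\partial_tw-\gamma_\lambda Lw,\ w|_\Sigma)
\end{equation}
is an isomorphism of $\mathcal E(\overline Q)$ onto $\mathcal F\times\mathcal E(\overline\Sigma)$. In particular, for $g\in J_S$ the problem
\begin{equation}\label{lin}
\rho_\lambda\partial_tw=\gamma_\lambda Lw\ \text{ in }Q,\qquad w|_\Sigma=g,\qquad w(\cdot,0)=0
\end{equation}
has a unique solution in $\mathcal E(\overline Q)$. We define $\Lambda_{\lambda,\gamma,\rho}\,g=\gamma_\lambda A\nabla w\cdot\nu|_{S\times(0,T)}$. At each time, Green's formula gives
\begin{equation}\label{green}
\int_{\partial\Omega}\gamma_\lambda(A\nabla w\cdot\nu)\,\zeta\,d\sigma=\gamma_\lambda\,a(w,\zeta)+\rho_\lambda\,(\partial_tw,\zeta),\qquad\zeta\in H^1(\Omega).
\end{equation}

\begin{prop}\label{prop:lin}
If $g\in J_S$ is small in $\cC^{2+\alpha,1+\frac\alpha2}(\overline\Sigma)$, then \eqref{IBVP} has a unique solution in $\cC^{2+\alpha,1+\frac\alpha2}(\overline Q)$. For every $g\in J_S$, we have $k\mathcal N_{\lambda,\gamma,\rho}(g/k)\to\Lambda_{\lambda,\gamma,\rho}\,g$ as $k\to\infty$, uniformly and hence in $X'$.
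\end{prop}

\begin{proof}
Define $\Phi:\mathcal E(\overline Q)\to\mathcal F\times\mathcal E(\overline\Sigma)$ by
\[
\Phi(w)=\big(\rho(t,\lambda+w)\partial_tw-\gamma(t,\lambda+w)Lw-\partial_u\gamma(t,\lambda+w)A\nabla w\cdot\nabla w,\ w|_\Sigma\big).
\]
This map is $\cC^1$, because $\rho,\gamma,\partial_u\gamma\in\cC^1([0,T];\cC^2(\R))$. Moreover $\Phi(0)=0$, and $\Phi'(0)$ is the isomorphism \eqref{iso}. By the inverse function theorem, $u=\lambda+\Phi^{-1}(0,g)$ solves \eqref{IBVP} for small $g$. For any $g\in J_S$, the functions $k\Phi^{-1}(0,g/k)$ converge in $\mathcal E(\overline Q)$ to the solution of \eqref{lin}, which gives the convergence of the fluxes. Finally, the difference of two solutions of \eqref{IBVP} solves a linear uniformly parabolic equation with bounded coefficients and zero data, so it vanishes by the maximum principle.
\end{proof}

The next bound serves only to show that $\eta_R$ is finite.

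\begin{prop}\label{prop:bounded}
For each $R>0$ there is $C>0$, depending also on $\gamma$ and $\rho$, such that
\[
|\langle\Lambda_{\lambda,\gamma,\rho}\,g,h\rangle|\leq C\|g\|_X\|h\|_X,\qquad g\in J_S,\ h\in X,\ |\lambda|\leq R .
\]
\end{prop}

\begin{proof}
The trace map $H^1(Q)\to H^{1/2,1/2}(\Sigma)$ has a bounded right inverse (see \cite[Chapter 4, Section 2]{LM}). Let $G,H\in H^1(Q)$ be the resulting extensions of $g,h$. Let $w$ solve \eqref{lin}, and put $z=w-G$, which vanishes on $\Sigma$. Taking $\zeta=z(\cdot,t)$ in \eqref{green}, we get for almost every $t$
\[
\frac12\frac d{dt}\|z\|^2+\frac{\gamma_\lambda}{\rho_\lambda}a(z,z)=-(\partial_tG,z)-\frac{\gamma_\lambda}{\rho_\lambda}a(G,z).
\]
Here $z(\cdot,0)=-G(\cdot,0)$, and $H^1(Q)$ embeds in $\cC([0,T];L^2(\Omega))$. The inequalities of Young and Gronwall therefore yield
\[
\sup_{t\in[0,T]}\|w(\cdot,t)\|+\|\nabla w\|_{L^2(Q)}\leq C\|G\|_{H^1(Q)} .
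\]
Now take $\zeta=H(\cdot,t)$ in \eqref{green} and integrate by parts in time:
\[
\langle\Lambda_{\lambda,\gamma,\rho}\,g,h\rangle=\rho_\lambda(T)\,(w(\cdot,T),H(\cdot,T))+\int_0^T\big[\gamma_\lambda\,a(w,H)-(w,\partial_t(\rho_\lambda H))\big]dt .
\]
The right side is bounded by $C\|G\|_{H^1(Q)}\|H\|_{H^1(Q)}$. By \eqref{adm} and compactness, all constants are uniform for $|\lambda|\leq R$.
\end{proof}

For two pairs of coefficients, put $\Lambda_\lambda=\Lambda_{\lambda,\gamma^1,\rho^1}-\Lambda_{\lambda,\gamma^2,\rho^2}$. By Proposition \ref{prop:lin}, the upper limit in \eqref{eta} equals $\|\Lambda_\lambda g\|_{X'}$. Hence $\eta_R<\infty$ by Proposition \ref{prop:bounded}, and
\begin{equation}\label{data}
|\langle\Lambda_\lambda g,h\rangle|\leq\eta_R\|g\|_X\|h\|_X,\qquad g,h\in J_S,\ |\lambda|\leq R .
\end{equation}

\section{Separation of variables in the linearized problem}\label{sec:formula}

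Our boundary data are products $\varphi(t)v(x)$, where $\varphi\in\cC_0^\infty(0,T)$ and $v$ lies in
\[
V=\{v\in\cC^{2+\alpha}(\overline\Omega):\ Lv=0\text{ in }\Omega,\ \supp(v|_{\partial\Omega})\subset S\}.
\]
Every $f\in\cC^{2+\alpha}(\partial\Omega)$ supported in $S$ is the trace of an element of $V$ \cite[Theorem 6.14]{GT}. Since $n\geq2$, the space $V$ is therefore infinite dimensional. The restriction of $\varphi v$ to $\Sigma$, still written $\varphi v$, belongs to $J_S$. With $C=C(\Omega,T)$ it satisfies
\begin{equation}\label{norm}
\|\varphi v\|_X^2\leq C\Big(\|\varphi\|_{L^2}^2\|v\|_{H^1(\Omega)}^2+\|\varphi\|_{L^2}\|\varphi'\|_{L^2}\|v\|_{L^2(\partial\Omega)}^2\Big).
\end{equation}
Indeed, $\|v\|_{H^{1/2}(\partial\Omega)}\leq C\|v\|_{H^1(\Omega)}$ by the trace theorem, and $\|\varphi\|_{H^{1/2}}^2\leq C\|\varphi\|_{L^2}\|\varphi'\|_{L^2}$ by interpolation. Hardy's inequality gives $\int_0^T t^{-1}\varphi^2dt\leq\|\varphi\|_{L^2}\|\varphi/t\|_{L^2}\leq2\|\varphi\|_{L^2}\|\varphi'\|_{L^2}$, and the same holds with $T-t$ in place of $t$.

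Let $(e_i)_{i\geq1}$ be an orthonormal basis of $L^2(\Omega)$ made of Dirichlet eigenfunctions of $-L$. Thus $e_i\in H_0^1(\Omega)$ and $a(\zeta,e_i)=\mu_i(\zeta,e_i)$ for all $\zeta\in H_0^1(\Omega)$, with $\mu_i>0$. Given $\varphi$, let $p_i$ solve
\begin{equation}\label{ode}
\rho_\lambda\,p_i'=\mu_i\gamma_\lambda\,(\varphi-p_i),\qquad p_i(0)=0 .
\end{equation}
With $K_i(t,\tau)=\exp\big(-\mu_i\int_\tau^t\gamma_\lambda/\rho_\lambda\big)$, we have
\[
p_i(t)=\int_0^t\varphi(\tau)\,\partial_\tau K_i(t,\tau)\,d\tau=\varphi(t)-\int_0^t\varphi'(\tau)K_i(t,\tau)\,d\tau .
\]
The kernel $\partial_\tau K_i$ is positive with integral at most $1$, and the last expression gives the sign of $\varphi-p_i$ as long as $\varphi$ increases. Hence
\begin{equation}\label{odeprop}
|p_i|\leq\|\varphi\|_{L^\infty},\qquad\text{and}\qquad p_i'\geq0\text{ on }[0,t_1]\ \text{ if }\ \varphi'\geq0\text{ on }[0,t_1].
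\end{equation}

\begin{prop}\label{prop:formula}
Let $v\in V$, $c_i=(v,e_i)$ and $\varphi,\psi\in\cC_0^\infty(0,T)$. Then
\begin{equation}\label{formula}
\langle\Lambda_{\lambda,\gamma,\rho}(\varphi v),\psi v\rangle=a(v,v)\int_0^T\gamma_\lambda\varphi\psi\,dt+\sum_{i\geq1}c_i^2\int_0^T\rho_\lambda\,p_i'\,\psi\,dt .
\end{equation}
The series converges absolutely and is bounded in modulus by $\|v\|^2\|\varphi\|_{L^\infty}\|(\rho_\lambda\psi)'\|_{L^1}$.
\end{prop}

\begin{proof}
Let $w$ solve \eqref{lin} with $g=\varphi v$. At each time $w-\varphi v\in H_0^1(\Omega)$, and $a(v,\cdot)$ vanishes on $H_0^1(\Omega)$. Therefore
\[
a(w,v)=\varphi\,a(v,v),\qquad a(w,e_i)=a(w-\varphi v,e_i)=\mu_i\big((w,e_i)-c_i\varphi\big).
\]
Taking $\zeta=e_i$ in \eqref{green}, we see that $(w,e_i)$ solves \eqref{ode} with $c_i\varphi$ in place of $\varphi$. So $(w,e_i)=c_ip_i$, and Parseval's identity gives $(w,v)=\sum_ic_i^2p_i$. This series converges uniformly by \eqref{odeprop}. Next take $\zeta=v$ in \eqref{green}, multiply by $\psi$ and integrate by parts in time:
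\[
\langle\Lambda_{\lambda,\gamma,\rho}(\varphi v),\psi v\rangle=a(v,v)\int_0^T\gamma_\lambda\varphi\psi\,dt-\sum_{i\geq1}c_i^2\int_0^Tp_i\,(\rho_\lambda\psi)'\,dt .
\]
The bound on the series follows from \eqref{odeprop}. Integrating each term by parts gives \eqref{formula}.
\end{proof}

\section{Proof of the Lipschitz stability estimate}\label{sec:gamma}

Here the function of time is fixed and the spatial profile varies.

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
We already know that $\eta_R<\infty$. Choose a sequence $(v_k)$ in $V$ that is orthonormal for the scalar product $a(\cdot,\cdot)+(\cdot,\cdot)$ on $H^1(\Omega)$. It tends weakly to zero in $H^1(\Omega)$. The embedding into $L^2(\Omega)$ and the trace map into $L^2(\partial\Omega)$ are compact, so
\[
\|v_k\|\to0,\qquad\|v_k\|_{L^2(\partial\Omega)}\to0,\qquad a(v_k,v_k)\to1 .
\]
Fix $|\lambda|\leq R$ and $\varphi\in\cC_0^\infty(0,T)$. Proposition \ref{prop:formula}, applied to both pairs with $\psi=\varphi$, gives
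\[
\lim_{k\to\infty}\langle\Lambda_\lambda(\varphi v_k),\varphi v_k\rangle=\int_0^T(\gamma_\lambda^1-\gamma_\lambda^2)\varphi^2\,dt .
\]
By \eqref{norm}, $\limsup_k\|\varphi v_k\|_X^2\leq C\|\varphi\|_{L^2}^2$ with $C=C(\Omega,T,A)$. Thus \eqref{data} yields
\[
\left|\int_0^T(\gamma_\lambda^1-\gamma_\lambda^2)\varphi^2\,dt\right|\leq C\eta_R\int_0^T\varphi^2\,dt .
\]
Since $\varphi$ is arbitrary and $\gamma_\lambda^1-\gamma_\lambda^2$ is continuous, $|\gamma_\lambda^1-\gamma_\lambda^2|\leq C\eta_R$ on $[0,T]$.
\end{proof}

\section{Proof of the H\"older stability estimate}\label{sec:rho}

Now the spatial profile is fixed and the function of time varies. We first compare one mode for two heat capacities and a common conductivity. The lemma says that, while the boundary temperature rises, the body with the larger capacity absorbs more heat.

\begin{lem}\label{lem:compare}
Let $I=[s,s']\subset[0,T]$ and $\mu,d,m_0,M>0$. Let $\gamma,\rho,r,\varphi$ be continuous functions on $I$ with $\gamma\geq m_0$, $m_0\leq\rho\leq M$ and $0<r\leq\rho-d$. Suppose that
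\[
\rho p'=\mu\gamma(\varphi-p),\qquad rq'=\mu\gamma(\varphi-q),\qquad p(s)=q(s)=0,
\]
and that $q'\geq0$ on $I$. Then $D=\rho p'-rq'$ is nonnegative on $I$ and, with $b=\mu m_0/M$,
\begin{equation}\label{lower}
\int_s^tD(\tau)\,d\tau\geq d\,b^2e^{-\mu T}\int_s^t(t-\tau)\varphi(\tau)\,d\tau,\qquad t\in I .
\end{equation}
\end{lem}

\begin{proof}
Put $y=q-p$. Then $D=\mu\gamma y$ and
\begin{equation}\label{y}
\rho y'+\mu\gamma y=(\rho-r)q'\geq d\,q'\geq0 .
\end{equation}
Since $y(s)=0$, an integrating factor gives $y\geq0$, and so $D\geq0$. Let $E(t)=\int_s^tD$. Dividing \eqref{y} by $\rho$ and integrating from $s$, we find
\[
\frac dM\,q\leq y+\int_s^t\frac D\rho\leq\frac{E'+\mu E}{\mu m_0}.
\]
Also $\varphi\geq q\geq0$, because $q'\geq0$. As $\mu\gamma/r\geq b$ and $b\leq\mu$, we get $q'\geq b(\varphi-q)\geq b\varphi-\mu q$. These two inequalities imply
\[
(e^{\mu t}E)'\geq d\,b\,e^{\mu t}q,\qquad(e^{\mu t}q)'\geq b\,\varphi .
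\]
Integrating the second and then the first from $s$ gives \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rho}]
Write $\eta=\eta_R$ and $m_0=\min_{[-R,R]}m$. Fix $v\in V$ with $\|v\|=1$, put $c_i=(v,e_i)$, and fix an index $\ell$ with $c_\ell\neq0$. These choices depend only on $\Omega,S,A$, and all constants below depend only on $\Omega,S,T,A,m_0,M$.

Let $\delta$ be the left side of \eqref{est2}. It suffices to prove
\begin{equation}\label{goal}
\delta^3\leq C\eta,
\end{equation}
since $\delta\leq M$ then also gives $\delta^9\leq CM^6\eta$. We may assume that $\delta>0$. After exchanging the two pairs if necessary, we have $\delta=\rho_\lambda^1(t_0)-\rho_\lambda^2(t_0)$ for some $t_0\in[0,T]$ and $|\lambda|\leq R$. We fix this $\lambda$ and omit it from the coefficients.

\medskip
\noindent\emph{Step 1: reduction to a common conductivity.}
Set $r=\rho^2\gamma^1/\gamma^2$, so that the pairs $(\gamma^2,\rho^2)$ and $(\gamma^1,r)$ give the same equation \eqref{ode}. By Theorem \ref{thm:gamma},
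\begin{equation}\label{r}
|r-\rho^2|\leq\frac M{m_0}|\gamma^1-\gamma^2|\leq C_1\eta\qquad\text{on }[0,T].
\end{equation}
If $\delta\leq4C_1\eta$, then \eqref{goal} follows from $\delta\leq M$. Assume therefore that $C_1\eta<\delta/4$, and put
\[
\varepsilon=\frac{\min(1,T)}{16M}\,\delta .
\]
Choose an interval $I_0\subset[0,T]$ of length $4\varepsilon$ that contains $t_0$. By \eqref{M} and \eqref{r},
\begin{equation}\label{gap}
\rho^1-r\geq\delta-4M\varepsilon-C_1\eta\geq\delta/2\qquad\text{on }I_0 .
\end{equation}

\medskip
\noindent\emph{Step 2: choice of the data.}
Take $s$ such that $[s-\varepsilon,s+2\varepsilon]$ lies in the interior of $I_0$, and let $I=[s,s+\varepsilon]$. Let $\theta(t)=\exp(-1/(1-t^2))$ for $|t|<1$ and $\theta(t)=0$ otherwise. Define
\[
\psi(t)=\theta\Big(\frac{t-s}\varepsilon\Big),\qquad\varphi(t)=\psi(t-\varepsilon).
\]
Both functions belong to $\cC_0^\infty(0,T)$ and take values in $[0,1]$. The function $\varphi$ vanishes before $I$ and increases on $I$, while $\psi$ vanishes after $I$. The product $\|\varphi\|_{L^2}\|\varphi'\|_{L^2}$ does not depend on $\varepsilon$, and likewise for $\psi$. So \eqref{norm} and \eqref{data} give
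\begin{equation}\label{upper}
|\langle\Lambda_\lambda(\varphi v),\psi v\rangle|\leq C\eta .
\end{equation}

Let $p_i$ and $q_i$ solve \eqref{ode} for the first and the second pair respectively, and put $D_i=\rho^1p_i'-rq_i'$. Both $p_i$ and $q_i$ vanish on $[0,s]$. Subtracting the two instances of \eqref{formula}, we obtain
\[
\langle\Lambda_\lambda(\varphi v),\psi v\rangle=a(v,v)\int_I(\gamma^1-\gamma^2)\varphi\psi\,dt+\sum_{i\geq1}c_i^2\int_I\big(D_i+(r-\rho^2)q_i'\big)\psi\,dt .
\]
By \eqref{odeprop}, $q_i'\geq0$ on $I$ and $\int_Iq_i'\,dt\leq1$. Since $\sum_ic_i^2=1$, the estimates \eqref{est1}, \eqref{r} and \eqref{upper} yield
\begin{equation}\label{sum}
\sum_{i\geq1}c_i^2\int_ID_i\,\psi\,dt\leq C\eta .
\end{equation}

\medskip
\noindent\emph{Step 3: keeping one mode.}
By \eqref{gap}, Lemma \ref{lem:compare} applies to $p_i$ and $q_i$ on $I$, with $(\gamma,\rho)=(\gamma^1,\rho^1)$, $\mu=\mu_i$ and $d=\delta/2$. Thus every $D_i$ is nonnegative on $I$, and we may discard all terms of \eqref{sum} except the one with $i=\ell$. Since $\psi\geq\theta(1/2)$ on $[s,s+\varepsilon/2]$, the bound \eqref{lower} at $t=s+\varepsilon/2$ gives
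\[
C\eta\geq\int_s^{s+\varepsilon/2}D_\ell\,dt\geq\frac{\delta\varepsilon^2}2\Big(\frac{\mu_\ell m_0}M\Big)^2e^{-\mu_\ell T}\int_0^{1/2}\Big(\frac12-\tau\Big)\theta(\tau-1)\,d\tau .
\]
The last integral is a positive number, and $\varepsilon$ is a fixed multiple of $\delta$. This proves \eqref{goal}.
\end{proof}

\end{document}
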